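# A short proof of the long-wave Green function bounds for the Orr–Sommerfeld equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grenier and Nguyen stated pointwise bounds for the Orr–Sommerfeld Green function when the wavenumber and the phase speed are of order $\nu^{1/4}$. We give a short, self-contained proof that uses one integral estimate, one contraction and a $2\times2$ linear system. It needs no Rayleigh solver, Langer transformation or Rayleigh–Airy iteration. The two inequalities of the original statement are false as printed: the first far from the wall, the second inside the viscous sublayer. We prove the corrected theorem, under weaker hypotheses, and show that both corrections are necessary.

## 1. Introduction

### 1.1. Setting

Let $U\in C^4([0,\infty))$ be real, with $U(0)=0$, $b:=U'(0)>0$ and $U>0$ on $(0,\infty)$. Assume that for some $U_+>0$ and $\kappa>0$,
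$$|\partial_z^k(U-U_+)|\le Ce^{-4\kappa z},\qquad 0\le k\le4 .$$
For $\nu,\alpha>0$ and $c\in\mathbb C$, put $\varepsilon=\nu/(i\alpha)$, $V=U-c$, $\Delta_\alpha=\partial_z^2-\alpha^2$, and
$$\operatorname{Orr}\phi=-\varepsilon\Delta_\alpha^2\phi+V\Delta_\alpha\phi-U''\phi .$$
With $\delta_x$ the Dirac mass at $x$, the Green function is defined by
$$\operatorname{Orr}G(x,\cdot)=\delta_x,\qquad G(x,0)=\partial_zG(x,0)=0,\qquad \lim_{z\to\infty}G(x,z)=0 .$$

### 1.2. Known results

Theorem 1.1 of Grenier and Nguyen [1] makes the following assumptions. The profile $U$ is smooth, and holomorphic near $0$. The wavenumber $\alpha$ is of order $\nu^{1/4}$, and $c=O(\nu^{1/4})$ with $|\operatorname{Im}c|\ge\sigma_0\nu^{1/4}$. Finally, the Wronskian at $z=0$ of the approximate slow and fast decaying modes has modulus at least $\sigma_0$.

Let $\phi_{s,-}$ be the slow mode and $\mu_f=(V/\varepsilon)^{1/2}$. The theorem asserts that for some smooth $P$, the remainder $R=G-\nu^{-1/4}P(x)\phi_{s,-}(z)$ satisfies
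$$|R|\le \frac{C_0}{|V(x)|}\Big(e^{-\theta_0\alpha|x-z|}+\frac1{|\mu_f(x)|}e^{-\theta_0|\int_x^z\operatorname{Re}\mu_f|}\Big),\tag{GN1}$$
$$|\partial_zR|\le \frac{C_0}{|V(x)|}\Big(e^{-\theta_0\alpha|x-z|}+\frac{|\mu_f(z)|}{|\mu_f(x)|}e^{-\theta_0|\int_x^z\operatorname{Re}\mu_f|}\Big)\tag{GN2}$$
for all $x,z\ge0$, with $C_0,\theta_0>0$ independent of $\nu$. All our references to [1] are to the arXiv text.

The argument in [1] shortens constructions from [2, 4]. It builds two fast modes by matching Langer and WKB approximations, and two slow modes from the singular Rayleigh equation with Airy correctors. It then inverts a $4\times4$ jump matrix and appeals to a further iteration for the exact Green function.

Bian and Grenier [5] treat a wider range of $\alpha$ for concave analytic profiles, again through four modes. Chen, Wu and Zhang [6] construct the decaying modes without analyticity, and across $\operatorname{Im}c=0$, using a modified Langer transformation and a modified Rayleigh–Airy iteration. Gérard-Varet and Maekawa [7] use a Rayleigh–Airy iteration in the steady case.

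### 1.3. Results

Define
$$\delta=(\nu/\alpha)^{1/3},\qquad \rho=U+\delta,\qquad \Lambda=1+|\log\rho|,\qquad \gamma=e^{i\pi/6}b^{1/3}/\delta,\qquad \zeta=-\gamma c/b .$$
Thus $\varepsilon=-i\delta^3$ and $\varepsilon\gamma^3=b$. Let $\operatorname{Ai}(1,\cdot)$ and $\operatorname{Ai}(2,\cdot)$ be the first and second primitives of the Airy function that vanish at $+\infty$, and put
$$D=\gamma\Big(\frac{\alpha U_+^2}{b}-c\Big)\operatorname{Ai}(1,\zeta)-b\operatorname{Ai}(2,\zeta).$$
For fixed $M,\sigma>0$, our hypotheses are
$$0<\alpha\le M\delta,\qquad |c|\le M\delta,\qquad |D|\ge\sigma .\tag{H}$$

The hypotheses of [1] imply (H) for small $\nu$. Indeed, there $\delta\asymp\nu^{1/4}$, and the two approximate modes have Cauchy data
$$\big(\alpha U_+^2/b-c+o(\delta),\ b+o(1)\big),\qquad \big(\operatorname{Ai}(2,\zeta)+o(1),\ \gamma\operatorname{Ai}(1,\zeta)+o(\delta^{-1})\big)$$
at $z=0$. Their Wronskian is therefore $D+o(1)$. (We take the first value from Lemma 3.1 of [1]; the comment after Theorem 1.1 there omits $\alpha U_+^2/b$.) We use these values only to translate the hypothesis.

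Throughout, $\delta\le\delta_0$. The number $\delta_0>0$ and all implicit constants depend only on $U,M,\sigma$.

**Theorem 1.** *Assume (H). The Green function exists and is unique. There are an exact solution $\phi_s=Ve^{-\alpha z}+O(\delta e^{-\kappa z})$ of $\operatorname{Orr}\phi_s=0$ and a smooth function $P=O(e^{-\alpha x})$ such that $R=G-\delta^{-1}P(x)\phi_s(z)$ satisfies, for all $x,z\ge0$,*
$$|R|\lesssim\big(1+\min(x,z,\alpha^{-1})\big)\,e^{-\alpha|x-z|},\tag{1}$$
$$|\partial_zR|\lesssim\frac{e^{-\alpha|x-z|}}{\rho(x)}+e^{-\alpha x}B(z),\qquad B(z):=\delta^{-1}e^{-z/\delta}+\Lambda(z)e^{-\kappa z}.\tag{2}$$

The assumptions on $U$ give
$$\rho(z)\asymp\delta+\min(z,1),\qquad |V|\lesssim\rho,\qquad \rho(x)/\rho(z)\lesssim1+|x-z|/\delta .\tag{3}$$
In particular $B\lesssim e^{-\alpha z}/\rho$, so (2) implies
$$|\partial_zR|\lesssim e^{-\alpha|x-z|}/\rho(\min(x,z)).\tag{2$'$}$$

Hence (GN1) holds as printed when $\min(x,z)$ is bounded, and (GN2) holds as printed when $z\ge\min(x,1)$. In both cases one can take $\theta_0=1$ and drop the terms containing $\mu_f$. Near the wall, (1) improves (GN1) by the factor $|V(x)|$. We need neither analyticity nor a condition on $\operatorname{Im}c$.

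Since $|P|\lesssim e^{-\alpha x}$, the bounds (1) and (2′) persist when $\phi_s$ is replaced by any $\phi$ with $|\phi-\phi_s|+\rho|\phi'-\phi_s'|\lesssim\delta e^{-\alpha z}$. So an approximate slow mode, even $Ve^{-\alpha z}$, serves equally well.

We do not prove the printed inequalities for all $x,z$, because they are false.

**Proposition 2.** *Fix $U$, and let $\alpha=\nu^{1/4}$ and $c=\hat c\,\nu^{1/4}$. For every fixed non-real $\hat c$ outside a discrete set, the conditions of [1] on $\alpha$ and $c$ hold for small $\nu$, and:*

1. *(GN1) for all $x,z$ forces $C_0\gtrsim\nu^{-1/4}$, whatever the functions $P$ and $\phi_{s,-}$ are.*
2. *(GN2) for all $x,z$ forces $C_0\gtrsim\nu^{-1/4}$, for every $P$ and every $\phi_{s,-}$ with $\sup_{[0,1]}|\phi_{s,-}'|\lesssim|\phi_{s,-}'(0)|$. This covers the exact and the approximate slow modes.*

*Here the constants may also depend on $\hat c$.*

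The second inequality does hold everywhere if the slow mode is given a boundary layer.

**Proposition 3.** *Assume (H). There are a function $\Phi=p\,\phi_s+O(\delta e^{-\kappa z})$, with $p=O(1)$ constant and $\Phi(0)=\Phi'(0)=0$, and a smooth $\tilde P=O(e^{-\alpha x})$, such that $\tilde R=G-\delta^{-1}\tilde P(x)\Phi(z)$ satisfies, for all $x,z\ge0$,*
$$\frac{|\tilde R|}{1+\min(x,z,\alpha^{-1})}+|\partial_z\tilde R|\lesssim\frac{e^{-\alpha|x-z|}}{\rho(x)} .$$

Sections 2–4 prove Theorem 1. Section 5 proves the two propositions and is not needed for the theorem.

### 1.4. The new idea

Write
$$\operatorname{Orr}=A\Delta_\alpha-U'',\qquad A=-\varepsilon\Delta_\alpha+V .$$
The term $U''$ is not small, and the works above absorb it into the Rayleigh operator. We treat it as a Volterra perturbation instead, for which smallness is unnecessary.

The inverse of $A$ is local on the scale $\delta$ and costs a factor $1/\rho(y)$. Inverting $\Delta_\alpha$ from $+\infty$ gains a factor $y-z\le y$, which cancels this loss. A single weighted norm then gives a contraction, and the contraction corrects three explicit guesses to exact solutions.

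The individual tools are classical: Bielecki's weighted norm [9], invariant disks for the Riccati equation (see Finster and Smoller [8]), and the identity $V\phi''-U''\phi=(V\phi'-U'\phi)'$. The guesses for the two modes, and the splitting of $G$ into interior and boundary parts, are the usual ones [1, 2]. Beyond elementary analysis, we use only the decay of $\operatorname{Ai}$ and, for uniqueness, Levinson's theorem.

## 2. Inverting $A$

**Lemma 4.** *There is a continuous symmetric kernel $K$ on $[0,\infty)^2$ with $AK(x,\cdot)=\delta_x$ and*
$$\int_0^\infty|K(x,z)|\,e^{|x-z|/\delta}\,dz\lesssim\frac1{\rho(x)} .\tag{4}$$

*Proof.* Put $m=(\rho/\delta^3)^{1/2}\ge1/\delta$ and $\mu=e^{i\pi/4}m$, so that $\varepsilon\mu^2=\rho$. The equation $Au=0$ reads $u''=qu$ with $q=V/\varepsilon+\alpha^2$. We have
$$q/\mu^2=1+O(\delta/\rho),\qquad \mu'/\mu^2=U'/(2\rho\mu)=O(\delta/\rho).$$
The substitution $u'/u=\pm\mu(1+s)$ gives a Riccati equation which, for $|s|\le\frac12$, has the form
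$$\pm s'=-\mu\big(2s+s^2+O(\delta/\rho)\big).$$
On the circle $|s|=\frac12$ it follows that
$$\pm\tfrac12(|s|^2)'\le-m\big(\tfrac{\sqrt2}4-\tfrac18-C\delta/\rho\big).$$
By (3), we can fix $L$ so large that on $z\ge z_1:=L\delta$ the right side is negative and $m\ge20/\delta$. There the disk $|s|\le\frac12$ is invariant forward for the sign $+$, and backward for the sign $-$.

So for each sign there is a solution $s_\pm$ that stays in the disk on $[z_1,\infty)$. For $s_+$, start from $s(z_1)=0$. For $s_-$, take a subsequential limit of the solutions with $s(n)=0$ as $n\to\infty$.

Let $u_\pm$ be the corresponding solutions of $Au=0$, normalized by $u_\pm(z_1)=1$ and continued to $[0,\infty)$. Let $\mathcal W=u_+'u_--u_+u_-'$ be their constant Wronskian. On $[z_1,\infty)$,
$$\pm\operatorname{Re}\frac{u_\pm'}{u_\pm}\ge\Big(\frac1{\sqrt2}-\frac12\Big)m\ge\frac m5,\qquad |\mathcal W|=|\mu(2+s_++s_-)u_+u_-|\ge m|u_+u_-| .$$
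Define
$$K(x,z)=\frac{u_+(\min(x,z))\,u_-(\max(x,z))}{\varepsilon\mathcal W}.$$
Then $AK(x,\cdot)=\delta_x$, and for $x,z\ge z_1$,
$$|K(x,z)|\lesssim\frac{1}{\delta^3m(x)}\,e^{-\frac15|\int_x^zm|}.\tag{5}$$
On $[0,z_1]$ we have $m\asymp1/\delta$ and $|q|\lesssim\delta^{-2}$. Gronwall's inequality in the variable $z/\delta\in[0,L]$ gives $|u_\pm|\lesssim1$ there. Hence (5) holds for all $x,z\ge0$.

Finally, $m(x)/m(z)\lesssim e^{|x-z|/\delta}$ by (3), and $e^{2|x-z|/\delta}\lesssim e^{\frac1{10}|\int_x^zm|}$ by the choice of $L$. Since $\delta^3m^2=\rho$, (5) yields
$$|K(x,z)|e^{|x-z|/\delta}\lesssim\frac{m(z)}{\rho(x)}\,e^{-\frac1{10}|\int_x^zm|}.$$
The integral of the right side in $z$ is at most $20/\rho(x)$. ∎

For bounded continuous $f$, write $Kf(z)=\int_0^\infty K(z,y)f(y)\,dy$, so that $AKf=f$. If a weight $w$ satisfies $w(y)\le C_1w(z)e^{|y-z|/\delta}$ for all $y,z$, then (4) gives
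$$|f|\le w\quad\Longrightarrow\quad|Kf|\le CC_1\,w/\rho .\tag{6}$$

## 3. Inverting $\operatorname{Orr}$

Let $X$ be the space of continuous functions on $[0,\infty)$ with $\|g\|=\sup e^{3\kappa z}|g(z)|<\infty$. Put $\ell=\Lambda(0)=1+|\log\delta|$. We take $\delta_0$ small enough that $\alpha\le\kappa/2$.

**Lemma 5.** *There is a linear map $S:X\to C^4$ such that $r=Sg$ solves $\operatorname{Orr}r=g$ and satisfies*
$$|r|\lesssim e^{-\kappa z}\|g\|,\qquad |r'|\lesssim\Lambda e^{-\kappa z}\|g\|,\qquad b\,r(0)=\int_0^\infty g\,dz+O(\delta\ell\|g\|).\tag{7}$$

*Proof.* Define
$$J\omega(z)=\int_z^\infty\frac{\sinh\alpha(y-z)}{\alpha}\,\omega(y)\,dy,$$
so that $\Delta_\alpha J\omega=\omega$. For $r=JKf$, the equation $\operatorname{Orr}r=g$ becomes
$$f=g+U''JKf.\tag{8}$$

Let $w(z)=e^{-3\kappa z}\exp(Ne^{-\kappa z})$. If $(N+3)\kappa\le1/\delta$, then $|w'|\le w/\delta$, and (6) applies with $C_1=1$. The kernel of $J$ is at most $ye^{\alpha y}\lesssim\rho(y)e^{2\kappa y}$. Therefore $|f|\le w$ implies
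$$|JKf(z)|\le C\int_z^\infty e^{-\kappa y}\exp(Ne^{-\kappa y})\,dy=\frac{C}{\kappa N}\big(\exp(Ne^{-\kappa z})-1\big).$$
Hence $|U''JKf|\le(C'/N)\,w$, with $C'$ independent of $N$ and $\delta$.

Fix $N=2C'$, and then take $\delta_0$ small. The map $U''JK$ is a contraction for the norm $\sup|f|/w$, which is equivalent to $\|f\|$ up to the factor $e^N$. So (8) has a unique solution in $X$, and $\|f\|\lesssim\|g\|$.

Normalize $\|g\|=1$ and put $\omega=Kf$. By (6), $|\omega|\lesssim e^{-3\kappa z}/\rho$. Consequently
$$|r|\lesssim e^{-\kappa z},\qquad |r'|\le\int_z^\infty e^{\alpha y}|\omega|\,dy\lesssim e^{-\kappa z}\int_z^\infty\frac{e^{-\kappa y}}{\rho(y)}\,dy\lesssim\Lambda e^{-\kappa z}.$$

It remains to compute $r(0)$. The equation $A\omega=f$ gives $|\omega''|\lesssim\delta^{-3}e^{-3\kappa z}$. Since also $|\omega|\lesssim\delta^{-1}e^{-3\kappa z}$, Taylor's formula on $[z,z+\delta]$ gives $|\omega'|\lesssim\delta^{-2}e^{-3\kappa z}$. Now integrate the identity
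$$g=(-\varepsilon\omega'+Vr'-U'r)'+\alpha^2(\varepsilon\omega-Vr)$$
over $(0,\infty)$. We obtain
$$\int_0^\infty g\,dz=\varepsilon\omega'(0)+c\,r'(0)+b\,r(0)+O(\delta^2)=b\,r(0)+O(\delta\ell).\qquad∎$$

## 4. Proof of Theorem 1

We apply Lemma 5 three times and then impose the boundary conditions.

### Step 1. The slow mode

Direct calculation gives
$$g_s:=\operatorname{Orr}(Ve^{-\alpha z})=-\big[2\alpha VU'+\varepsilon(U''''-4\alpha U'''+4\alpha^2U'')\big]e^{-\alpha z}.$$
Thus $\|g_s\|\lesssim\delta$, and
$$\int_0^\infty g_s\,dz=-\alpha\,[V^2]_0^\infty+O(\delta^2)=-\alpha U_+^2+O(\delta^2).$$
The function $\phi_s=Ve^{-\alpha z}-Sg_s$ solves $\operatorname{Orr}\phi_s=0$. By (7), it has the form stated in the theorem, and
$$|\phi_s|+|\phi_s'|\lesssim e^{-\alpha z},\qquad\phi_s(0)=\frac{\alpha U_+^2}b-c+O(\delta^2\ell),\qquad\phi_s'(0)=b+O(\delta\ell).\tag{9}$$

### Step 2. The fast mode

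Let $\psi(z)=\operatorname{Ai}(2,\zeta+\gamma z)$. Airy's equation gives $\varepsilon\psi''''=(bz-c)\psi''$. The function $\operatorname{Ai}(t)$ decays faster than any exponential in the sector $|\arg t|\le\pi/4$, and $\zeta=O(1)$. Hence $|\psi^{(k)}|\lesssim\delta^{-k}e^{-2z/\delta}$ for $k\le2$. Since $|U-bz|\lesssim z^2$,
$$g_f:=\operatorname{Orr}\psi=(U-bz+2\varepsilon\alpha^2)\psi''-(U''+\alpha^2V+\varepsilon\alpha^4)\psi=O(e^{-z/\delta}).$$
Thus $\|g_f\|\lesssim1$ and $\int_0^\infty g_f\,dz=O(\delta)$. The function $\phi_f=\psi-Sg_f$ solves $\operatorname{Orr}\phi_f=0$, and (7) gives
$$|\phi_f|\lesssim e^{-\kappa z},\quad|\phi_f'|\lesssim B,\quad\phi_f(0)=\operatorname{Ai}(2,\zeta)+O(\delta\ell),\quad\phi_f'(0)=\gamma\operatorname{Ai}(1,\zeta)+O(\ell).\tag{10}$$

### Step 3. The point source

The Dirichlet Green function of $\Delta_\alpha$ is
$$\Gamma(z,y)=\frac{e^{-\alpha(y+z)}-e^{-\alpha|y-z|}}{2\alpha}.$$
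It satisfies $|\Gamma|\le\min(y,z,\alpha^{-1})e^{-\alpha|y-z|}$ and $|\partial_z\Gamma|\le e^{-\alpha|y-z|}$. Put
$$h_x(z)=\int_0^\infty\Gamma(z,y)K(x,y)\,dy .$$
Then $h_x(0)=0$ and $\operatorname{Orr}h_x=\delta_x-U''h_x$.

To bound $h_x$, use (4) together with
$$e^{-\alpha|y-z|}\le e^{-\alpha|x-z|}e^{\alpha|x-y|},\qquad\min(y,z,\alpha^{-1})\le\min(x,z,\alpha^{-1})+|x-y|,$$
and $te^{\alpha t}\lesssim\delta e^{t/\delta}$ for $t\ge0$. This gives
$$|h_x|\lesssim\frac{\delta+\min(x,z,\alpha^{-1})}{\rho(x)}\,e^{-\alpha|x-z|},\qquad|h_x'|\lesssim\frac{e^{-\alpha|x-z|}}{\rho(x)} .\tag{11}$$
By (3), the first fraction is $\lesssim1+\min(x,z,\alpha^{-1})$. In particular $|h_x|\lesssim(1+z)e^{\alpha z}e^{-\alpha x}$, so $\|U''h_x\|\lesssim e^{-\alpha x}$.

Let $r_x=S(U''h_x)$ and $H_x=h_x+r_x$. Then $\operatorname{Orr}H_x=\delta_x$, and
$$|r_x|\lesssim e^{-\alpha x-\kappa z},\qquad|r_x'|\lesssim\Lambda(z)e^{-\alpha x-\kappa z}.\tag{12}$$

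### Step 4. The boundary conditions

By (9) and (10),
$$W:=\phi_s(0)\phi_f'(0)-\phi_s'(0)\phi_f(0)=D+O(\delta\ell),$$
so $|W|\ge\sigma/2$. For any function $H$, define $\Pi H=H+d_s\phi_s+d_f\phi_f$, where
$$d_s=\frac{H'(0)\phi_f(0)-H(0)\phi_f'(0)}W,\qquad d_f=\frac{H(0)\phi_s'(0)-H'(0)\phi_s(0)}W.\tag{13}$$
Then $\Pi H$ and its derivative vanish at $0$, and
$$\delta|d_s|+|d_f|\lesssim|H(0)|+\delta|H'(0)|.\tag{14}$$

Thus $G(x,\cdot)=\Pi H_x$ is a Green function. By (11), (12) and (14), its coefficients satisfy $\delta|d_s(x)|+|d_f(x)|\lesssim e^{-\alpha x}$. With $P=\delta d_s$ we have
$$R(x,\cdot)=h_x+r_x+d_f(x)\phi_f .$$
The bounds (1) and (2) now follow from (10), (11) and (12).

*Smoothness of $P$.* By (5) and dominated convergence, $x\mapsto K(x,\cdot)$ is continuous into $L^1$. Hence $d_s$ is continuous. Using a partition of unity, replace $P$ by a smooth function within $\delta e^{-\alpha x}$ of it. By (9), this changes $R$ and $\partial_zR$ by $O(e^{-\alpha(x+z)})$, which (1) and (2) allow.

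*Uniqueness.* We use Levinson's theorem [10, Ch. 3, Thm. 8.1] in the following form. If the coefficients of a monic linear ODE differ from constants by integrable functions, and the limiting characteristic roots $\lambda_j$ are distinct, then there is a basis of solutions $e^{\lambda_jz}(1+o(1))$.

Here the roots are $\pm\alpha$ and $\pm\lambda$, where $\lambda^2=\alpha^2+(U_+-c)/\varepsilon$ and $\operatorname{Re}\lambda>\alpha$. So the solutions of $\operatorname{Orr}\phi=0$ that tend to $0$ form a two-dimensional space. Since $W\ne0$, this space is spanned by $\phi_s$ and $\phi_f$, and its only element with $\phi(0)=\phi'(0)=0$ is zero. This proves Theorem 1. ∎

## 5. The printed inequalities

### Proof of Proposition 2

Here $\alpha=\delta=\nu^{1/4}$. Both $\zeta=-e^{i\pi/6}b^{-2/3}\hat c$ and
$$D=(a+b\zeta)\operatorname{Ai}(1,\zeta)-b\operatorname{Ai}(2,\zeta),\qquad a=e^{i\pi/6}b^{-2/3}U_+^2,$$
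are independent of $\nu$. Since $dD/d\zeta=(a+b\zeta)\operatorname{Ai}(\zeta)\not\equiv0$, we have $D\cdot\operatorname{Ai}(1,\zeta)\ne0$ for $\hat c$ outside a discrete set. Fix such a non-real $\hat c$. Then (H) and the conditions of [1] hold for small $\nu$. For $x\ge2$ and all $z$, the right sides of (GN1) and (GN2) are $O(C_0)$.

We first compute $h_x$ for $x\ge2$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Then
$$A[\chi(\cdot-x)](y)=U(x)+O(|x-y|+\delta).$$
Testing $AK(x,\cdot)=\delta_x$ against $\chi(\cdot-x)$ and using (4), we get $U(x)\int K(x,y)\,dy=1+O(\delta)$. As $\Gamma$ is $1$-Lipschitz in $y$, a second use of (4) gives
$$h_x(z)=(1+O(\delta))\frac{\Gamma(z,x)}{U(x)}+O(\delta).\tag{15}$$

*Part 1.* Fix a small $\nu$ and let $T\to\infty$. By Section 4, $G(x,\cdot)-h_x=O(\delta^{-1}e^{-\alpha x})$. Also $\Gamma(T,T)\to-1/(2\alpha)$. Hence, by (11) and (15), for large $T$,
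$$|G(T,T)|,\ |G(2T,2T)|\gtrsim\delta^{-1},\qquad G(T,2T),\ G(2T,T)=o(1).$$
Every product $Q(x,z)=p(x)\phi(z)$ satisfies
$$Q(T,T)\,Q(2T,2T)=Q(T,2T)\,Q(2T,T).$$
So $|G-Q|\lesssim C_0$ at these four points forces $C_0\gtrsim\delta^{-1}$.

*Part 2.* Take $x=2$ and let $\nu\to0$. Then $\Gamma(z,2)\to-\min(z,2)$ boundedly. By (7) and (15),
$$b\,H_2(0)=b\,r_2(0)\longrightarrow-\frac1{U(2)}\int_0^\infty U''(z)\min(z,2)\,dz=1 .$$
Also $H_2'(0)=O(\ell)$. Since $\operatorname{Ai}(1,\zeta)\neq0$, (10) and (13) give $|d_s(2)|\gtrsim\delta^{-1}$. Therefore
$$|G(2,1)|=|d_s(2)\phi_s(1)+O(1)|\gtrsim\delta^{-1}.$$

Suppose (GN2) holds. Since $\partial_zG(2,0)=0$, taking $z=0$ gives $\nu^{-1/4}|P(2)\phi_{s,-}'(0)|\lesssim C_0$. The assumption on $\phi_{s,-}$ and (GN2) then give $|\partial_zG(2,z)|\lesssim C_0$ on $[0,1]$. Integrating from $0$ yields $|G(2,1)|\lesssim C_0$. Thus $C_0\gtrsim\delta^{-1}$. ∎

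### Proof of Proposition 3

Put $E=e^{-\alpha x}/\rho(x)$. Equation (8) says that $r_x=JK(U''H_x)$. Integrating the derivative bounds in (11) and (12), and using $\Lambda\lesssim\rho^{-1/2}$, gives
$$|U''\,(H_x-H_x(0))|\lesssim E\,\rho^{1/2}e^{-3\kappa z}.$$
By (6), the image of this function under $K$ is $O(E\rho^{-1/2}e^{-3\kappa z})$. Since $\int_0^1\rho^{-1/2}\lesssim1$, its image under $JK$ is $O(Ee^{-\kappa z})$, and so is the derivative of that image.

Let $F=JK(U'')+\beta e^{-\kappa z}$, with $\beta=O(1)$ chosen so that $F(0)=1$. As in Lemma 5, $|F|\lesssim e^{-\kappa z}$ and $|F'|\lesssim\Lambda e^{-\kappa z}$. By the previous paragraph, $v_x=r_x-H_x(0)F$ satisfies
$$v_x(0)=0,\qquad|v_x|+|v_x'|\lesssim Ee^{-\kappa z}.$$
By linearity of $\Pi$,
$$G(x,\cdot)=H_x(0)\,\Pi F+\Pi(h_x+v_x).$$

Take $\Phi=\delta\,\Pi F$ and $\tilde P(x)=H_x(0)$. By (14), $\Phi$ has the stated form, and $|\Phi|+|\Phi'|\lesssim e^{-\alpha z}$.

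The Cauchy data of $h_x+v_x$ at $0$ are $(0,O(E))$. Its coefficients in (13) therefore satisfy $|d_s|\lesssim E$ and $|d_f|\lesssim\delta E$. Since $\delta B\lesssim e^{-\alpha z}$, the function $\tilde R(x,\cdot)-h_x$ and its derivative are $O(Ee^{-\alpha z})$. Together with (11), this gives the stated bound. Finally, smooth $\tilde P$ as in Section 4. ∎
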